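\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\type}{\mathrm{type}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tM}{\widetilde{M}}

\title[Youngs-type theorems for even triangulations]{Youngs-type theorems for even triangulations and Stiefel--Whitney classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Youngs' theorem and its extensions show that topology can force a locally bipartite graph to need more colors. We develop such a theory for even triangulations of closed $d$-manifolds, which are locally $(d+1)$-colorable. If the $j$-th Stiefel--Whitney class of the monodromy is non-zero, then at least $d+1+j$ colors are needed. For example, an even triangulation with an odd number of facets needs at least $2d+1$ colors. We also give matching constructions and characterize the monodromies that allow $d+2$ colors. These results determine the least chromatic number for every monodromy of every real projective space and of every closed $3$-manifold.
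\end{abstract}

\section{Introduction}

\subsection{Youngs' theorem}

A quadrangulation of a surface looks bipartite near each face, so it is natural to hope that one extra color will repair any global failure of bipartiteness. Youngs showed that this hope is false.

\begin{theorem}[Youngs \cite{Youngs}]
A quadrangulation of $\RR P^2$ has chromatic number $2$ or $4$.
\end{theorem}

Higher-dimensional versions were proved by Kaiser and Stehl\'ik \cite{KS} and by Kaiser, Lo, Nakamoto, Nozaki and Ozeki \cite{KLNNO}. Enami and Matsushita \cite{EM} found a common source for several extensions. They showed that in a complex with quadrangulated $2$-skeleton, an odd closed walk whose homology class is torsion forces $\chi_c \ge 4$, where $\chi_c$ is the circular chromatic number.

All these results start from two colors. We ask what happens when the local structure requires many colors. How many further colors can topology force, and which invariants force them?

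\subsection{Even triangulations}

Let $M$ be a closed connected PL manifold of dimension $d \ge 2$. A triangulation $K$ of $M$ is \emph{even} if every $(d-2)$-face lies in an even number of facets. The universal cover of an even triangulation has an essentially unique proper $(d+1)$-coloring. The deck transformations permute its colors, and this defines the \emph{monodromy}
\[ \rho \colon \pi_1(M) \to \Sym_{d+1}. \]
The $1$-skeleton of $K$ is $(d+1)$-colorable exactly when $\rho$ is trivial. See Fisk \cite{Fisk}, Joswig \cite{Joswig}, and Izmestiev and Joswig \cite{IJ}.

For surfaces much more is known. Hutchinson, Richter and Seymour \cite{HRS} proved that even triangulations of an orientable surface with large representativity are $4$-colorable. Mohar \cite{Mohar} treated the projective plane, and Nakamoto \cite{Nakamoto} treated non-orientable surfaces with large representativity. Circular colorings were studied by DeVos et al.\ \cite{DGMVZ}.

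In higher dimensions, \v{Z}ivaljevi\'c \cite{Ziv} obtained lower bounds by combining monodromy with connectivity assumptions on Hom complexes. His work extends that of Babson and Kozlov \cite{BK}, in which Stiefel--Whitney classes of Hom complexes bound chromatic numbers. Recently, Enami \cite{Enami} related the monodromy to spanning quadrangulations. To our knowledge, no earlier bound derives an unbounded number of extra colors from the pair $(M,\rho)$ alone.

\subsection{Results}

Let $\Sym_{d+1}$ act on $\RR^{d+1}$ by permuting coordinates. Then $\rho$ defines a flat vector bundle $E_\rho$ over $M$. We write $w_j(\rho) \in H^j(M;\ZZ_2)$ for its $j$-th Stiefel--Whitney class. Our main theorem is the following.

\begin{theoremalpha}\label{thm A}
Let $K$ be an even triangulation of $M$ with monodromy $\rho$, and suppose that $w_j(\rho) \ne 0$ for some $1 \le j \le d$. Then
\[ \chi(K) \ge d+1+j. \]
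More precisely, in every proper coloring of $K$, the closed star of some $(d-j)$-face contains at least $d+1+j$ colors. If $d+1+j$ is even, then also $\chi_c(K) \ge d+1+j$.
\end{theoremalpha}

The second assertion corresponds to the rainbow squares of \cite{EM}. The parity condition in the third is the one that appears in the work of Simonyi and Tardos \cite{ST}. For $j=d$, the hypothesis has a purely combinatorial form.

\begin{corollary}\label{cor odd}
An even triangulation of a closed $d$-manifold with an odd number of facets has chromatic number at least $2d+1$.
\end{corollary}

To measure the strength of Theorem~\ref{thm A}, let $\chi(M,\rho)$ be the least chromatic number of an even triangulation of $M$ with monodromy $\rho$. This is the number of colors forced by topology alone.

\begin{theoremalpha}\label{thm B}
Let $\rho \colon \pi_1(M) \to \Sym_{d+1}$ be any homomorphism, and let $o$ be the number of orbits of its image.
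\begin{enumerate}[(1)]
\item There is an even triangulation of $M$ with monodromy $\rho$ that is $(2d+2-o)$-colorable. In particular, $\chi(M,\rho) \le 2d+1$.
\item For $d \ge 3$, we have $\chi(M,\rho) = 2d+1$ if and only if $w_d(\rho) \ne 0$.
\end{enumerate}
\end{theoremalpha}

Youngs' own question, whether one extra color suffices, has an exact answer as well. Let
\[ W = \langle s_1, \ldots, s_{d+1} \mid s_i^2 = (s_is_j)^3 = 1 \ (i \ne j) \rangle. \]
In Section~\ref{section Coxeter} we define an explicit subgroup $\Gamma$ of finite index in $W \rtimes \Sym_{d+1}$, which projects onto $\Sym_{d+1}$.

\begin{theoremalpha}\label{thm C}
We have $\chi(M,\rho) \le d+2$ if and only if $\rho$ lifts to a homomorphism $\pi_1(M) \to \Gamma$. In that case, $\rho$ maps every finite subgroup of $\pi_1(M)$ to the trivial group or to a group generated by one transposition.
\end{theoremalpha}

Thus torsion is again an obstruction, as it is in \cite{EM}. The three theorems have the following consequences.

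\begin{corollary}\label{cor main}
\leavevmode
\begin{enumerate}[(1)]
\item If $\rho$ sends the generator of $\pi_1(\RR P^d)$ to a product of $a$ disjoint transpositions, then $\chi(\RR P^d,\rho) = d+1+a$.
\item If $\pi_1(M)$ is finite, then $M$ has a $(d+2)$-chromatic even triangulation if and only if $H^1(M;\ZZ_2) \ne 0$. For example, no even triangulation of the Poincar\'e homology sphere is $5$-chromatic.
\item If $d=3$, then
\[ \chi(M,\rho) = \begin{cases}
4 & \text{if $\rho$ is trivial,}\\
5 & \text{if $\rho$ is non-trivial and lifts to $\Gamma$,}\\
7 & \text{if $w_3(\rho) \ne 0$,}\\
6 & \text{otherwise.}
\end{cases}\]
\end{enumerate}
\end{corollary}

For $d \ge 4$, we do not determine $\chi(M,\rho)$ for every pair $(M,\rho)$.

\subsection*{Organization of the paper}
Section~\ref{section prelim} collects the definitions and known facts that we use. Theorem~\ref{thm A} and Corollary~\ref{cor odd} are proved in Section~\ref{section lower}, Theorem~\ref{thm B} in Section~\ref{section upper}, and Theorem~\ref{thm C} in Section~\ref{section Coxeter}. Section~\ref{section examples} contains the proof of Corollary~\ref{cor main} and some examples.

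\section{Preliminaries}\label{section prelim}

Throughout, we put $n = d+1$, $[n] = \{1,\ldots,n\}$ and $\pi = \pi_1(M)$.

\subsection{Complexes and colorings}

A triangulation of $M$ is a simplicial complex that is a combinatorial manifold PL homeomorphic to $M$. We write $|\sigma|$ for the number of vertices of a face $\sigma$, and $\lk\,\sigma$ for its link. A \emph{ridge} is a face of codimension one. A simplicial map is \emph{non-degenerate} if it is injective on every face. A space is $(-1)$-connected if it is non-empty, and $k$-connectedness imposes no condition for $k<-1$.

Colorings of a complex are colorings of its $1$-skeleton. A \emph{circular $r$-coloring} is a map from the vertices to $\RR/r\ZZ$ that sends adjacent vertices to points at distance at least $1$. The infimum of the possible $r$ is $\chi_c$.

For a face $\tau$ of a triangulation with $|\tau| = n-j$, let $D(\tau)$ be its dual $j$-cell. The barycentric coordinates of the vertices of $\tau$ are positive on $D(\tau)$. Discarding these coordinates and rescaling identifies $\partial D(\tau)$ with $\lk\,\tau$.

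\subsection{Monodromy}

Let $K$ be an even triangulation and $\tK$ its universal cover. A bijection from the vertices of a facet to $[n]$ extends uniquely to each adjacent facet. By evenness, it returns to itself around each dual $2$-cell. The dual $2$-skeleton of $\tK$ is simply connected, and the facets containing a given vertex are connected through ridges containing that vertex. Hence we obtain a proper coloring
\[ \type \colon V(\tK) \to [n], \]
unique up to a permutation of $[n]$; see \cite{Joswig}. We call its values \emph{types}, to distinguish them from the colors of other colorings. The monodromy is defined by $\type(gv) = \rho(g)\,\type(v)$, and $E_\rho = (\tM \times \RR^n)/\pi$.

Conversely, if $\tK$ has a proper $n$-coloring, then $K$ is even. The closed star of a non-empty face of $K$ lifts isomorphically to $\tK$, so we may speak of types within such a star.

\subsection{Chessboard complexes}

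The \emph{chessboard complex} $\Delta_{s,t}$ has vertex set $[s] \times [t]$. Its faces are the sets in which no two vertices agree in either coordinate. We regard the first coordinate as a type and the second as a color. The link of a face with $i$ vertices is a copy of $\Delta_{s-i,t-i}$.

\begin{theorem}[{Bj\"orner, Lov\'asz, Vre\'cica and \v{Z}ivaljevi\'c \cite{BLVZ}}]\label{thm BLVZ}
The complex $\Delta_{s,t}$ is $(\min\{s,t,\lfloor (s+t+1)/3 \rfloor\}-2)$-connected. In particular, it is $(s-2)$-connected when $t \ge 2s-1$.
\end{theorem}

The next theorem is used only for Theorem~\ref{thm B}(2).

\begin{theorem}[Shareshian and Wachs \cite{SW}]\label{thm SW}
For $n \ge 3$, the group $H_{n-2}(\Delta_{n,2n-2};\ZZ)$ is free abelian of rank $\frac1n\binom{2n-2}{n-1}$.
\end{theorem}

\section{Lower bounds for chromatic numbers}\label{section lower}

In this section we prove Theorem~\ref{thm A}. We represent $w_j(\rho)$ by a cocycle whose values count facets in links. We then show that each count is even when the link has few colors.

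\subsection{A cancellation lemma}

Let $s \le t$. The facets of $\Delta_{s,t}$ are the injections $c \colon [s] \to [t]$, and we orient them by the order of the types. Let $z$ be a top-dimensional chain with coefficients in an abelian group. Then $z$ is a cycle if and only if, for every $i$, the sum of $z(c)$ vanishes when $c(i)$ varies and the other values are fixed. For an $s$-subset $U$ of $[t]$, put
\[ \Psi(z)(U) = \sum_{c([s]) = U} z(c). \]

\begin{lemma}\label{lem cancel}
If $t \le 2s-1$ and $z$ is a cycle, then $\Psi(z)=0$.
\end{lemma}

\begin{proof}
For $B \subset [t]$, let $N(B)$ be the sum of $z(c)$ over all $c$ whose image contains $B$. Suppose that $|B|<s$. Fix the types that receive the colors of $B$, and choose one further type $i$. Summing first over $c(i)$ gives zero. Hence $N(B)=0$.

An injection has image $U$ exactly when it avoids $[t] \setminus U$. By inclusion--exclusion,
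\[ \Psi(z)(U) = \sum_{B \subset [t] \setminus U} (-1)^{|B|} N(B). \]
Every term is zero, since $|[t] \setminus U| \le s-1$.
\end{proof}

\begin{corollary}\label{cor link}
Let $\tau$ be a face of an even triangulation with $|\tau| = n-j$, where $1 \le j \le d$. Suppose that $\lk\,\tau$ is properly colored with at most $2j-1$ colors. Then, for every set $C$ of colors, an even number of facets of $\lk\,\tau$ have all their colors in $C$.
\end{corollary}

\begin{proof}
The link is a $(j-1)$-sphere whose vertices have $j$ types. Recording the type and the color of each vertex gives a non-degenerate simplicial map $\lk\,\tau \to \Delta_{j,2j-1}$. Let $z$ be the image of the fundamental cycle modulo $2$. The number in question is congruent to $\sum_{U \subset C} \Psi(z)(U)$, which is zero by Lemma~\ref{lem cancel}.
\end{proof}

\subsection{A cocycle for the Stiefel--Whitney class}

Let $c \colon V(K) \to \RR$ take distinct values on adjacent vertices. For a face $\tau$ with $|\tau| = n-j$, put
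\[ P_\tau(x) = \prod_{u \in \tau} (x-c(u)). \]
Then $P_\tau(c(v)) \ne 0$ for every vertex $v$ of $\lk\,\tau$. Let $\omega_j(\tau) \in \ZZ_2$ be the parity of the number of facets of $\lk\,\tau$ all of whose vertices $v$ satisfy $P_\tau(c(v))>0$.

The following formula is a relative of the formula of Goldstein and Turner \cite{GT} for the tangent bundle of an ordered triangulation.

\begin{proposition}\label{prop cocycle}
For $1 \le j \le d$, the cochain $D(\tau) \mapsto \omega_j(\tau)$ on the dual cell decomposition is a cocycle representing $w_j(\rho)$.
\end{proposition}

\begin{proof}
We use the obstruction-theoretic description of Stiefel--Whitney classes \cite[Section~12]{MS}. Given $n-j+1$ sections that are linearly independent on the $(j-1)$-skeleton, their obstruction cocycle on the $j$-cells represents $w_j$ modulo $2$.

Lift $c$ to $\tK$, and let $t_v(x)$ be the barycentric coordinates of a point $x$ of $\tK$. For $0 \le i \le n-j$, define
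\[ f_i(x) = \sum_v t_v(x)\, c(v)^i\, e_{\type(v)} \in \RR^n. \]
These maps are continuous and equivariant, so they are sections of $E_\rho$. The vertices in the support of $x$ have distinct types and distinct values of $c$. By the Vandermonde determinant, $f_0(x), \ldots, f_{n-j}(x)$ are independent whenever that support has at least $n-j+1$ vertices. This holds on the dual $(j-1)$-skeleton.

Fix $\tau$ with $|\tau| = n-j$, and trivialize $E_\rho$ over its star. Write $\RR^n = \RR^{n-j} \oplus \RR^j$, where the first summand corresponds to the types in $\tau$. Since $P_\tau$ is monic of degree $n-j$, we may replace $f_{n-j}$ by
\[ f(x) = \sum_v t_v(x)\, P_\tau(c(v))\, e_{\type(v)}. \]
This only adds a constant linear combination of the other sections, so it does not change the obstruction on $D(\tau)$. The section $f$ takes values in $\RR^j$.

The projections of $f_0, \ldots, f_{n-j-1}$ to $\RR^{n-j}$ form a basis at every point of $D(\tau)$, again by the Vandermonde determinant. We can therefore shrink their $\RR^j$-components to zero. Since $D(\tau)$ is contractible, we can then deform them to a constant basis of $\RR^{n-j}$. On $\partial D(\tau)$, the sections remain independent throughout. Hence the obstruction modulo $2$ is the degree modulo $2$ of
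\[ f \colon \partial D(\tau) \to \RR^j \setminus \{0\}. \]

Identify $\partial D(\tau)$ with $\lk\,\tau$. After positive rescaling of the vertex images, $f$ becomes the simplicial map to the boundary of the cross-polytope that sends $v$ to $\pm e_{\type(v)}$, with the sign of $P_\tau(c(v))$. Its degree modulo $2$ is the number of facets mapped onto the positive facet. This number is $\omega_j(\tau)$ modulo $2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm A}}

Consider a proper coloring $c$ of $K$, and regard its colors as real numbers. Suppose that the closed star of every face $\tau$ with $|\tau| = n-j$ contains at most $n+j-1$ colors. The colors of $\tau$ do not occur in its link, so $\lk\,\tau$ contains at most $2j-1$ colors. Corollary~\ref{cor link} gives $\omega_j(\tau)=0$ for every $\tau$. By Proposition~\ref{prop cocycle}, $w_j(\rho)=0$. This proves the first two assertions.

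Now suppose that $n+j$ is even and that $K$ has a circular $r$-coloring $c$ with $r<n+j$. Represent its values by numbers in $[0,r)$.

Fix $\tau$ with $|\tau| = n-j$. The values of $c$ on $\tau$ cut the circle into $n-j$ open arcs, of lengths $\ell_1, \ldots, \ell_{n-j} \ge 1$. The degree of $P_\tau$ is even, so $P_\tau$ has constant sign on each arc, including an arc that passes through $0$.

The vertices of $\lk\,\tau$ that lie in the $i$-th arc have distance at least $1$ from both its ends. They are therefore covered by $\lfloor \ell_i \rfloor - 1$ disjoint half-open intervals of length $1$ within that arc. Each interval contains an independent set. This gives a proper coloring of $\lk\,\tau$ with at most
\[ \sum_i (\lfloor \ell_i \rfloor - 1) \le \lfloor r \rfloor - (n-j) \le 2j-1 \]
colors, and the sign of $P_\tau \circ c$ is constant on each color class. Corollary~\ref{cor link} again gives $\omega_j(\tau)=0$. Hence $w_j(\rho)=0$, and the proof is complete. \qed

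\begin{proof}[Proof of Corollary~\ref{cor odd}]
For a vertex $v$, the value $\omega_d(v)$ counts the facets of $K$ on which $c$ attains its minimum at $v$. Summing over all $v$, we obtain
\begin{equation}\label{eq facets}
\langle w_d(\rho), [M] \rangle \equiv \#\{\text{facets of } K\} \pmod 2.
\end{equation}
Now apply Theorem~\ref{thm A} with $j=d$.
\end{proof}

\section{Triangulations with few colors}\label{section upper}

\subsection{Removing degeneracies}

We first show how to turn a continuous equivariant map into a colored triangulation. The method is the link argument familiar from homological stability; compare \cite[Theorem~2.4]{GRW}.

We say that a complex $T$ satisfies $(L_q)$ if the link of every non-empty face $\sigma$ is $(q-|\sigma|-1)$-connected. Given a simplicial map $f$, we call a non-empty simplex $\beta$ of its domain \emph{bad} if every vertex of $\beta$ has the same image as another vertex of $\beta$. Thus $f$ is non-degenerate exactly when there is no bad simplex.

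\begin{lemma}\label{lem ball}
Let $q \ge 0$, and let $T$ be a $(q-1)$-connected complex satisfying $(L_q)$. Let $f \colon L \to T$ be a simplicial map from a combinatorial $(q-1)$-sphere. Then $f$ extends simplicially to a combinatorial $q$-ball $D$ with boundary $L$, such that $L$ is an induced subcomplex of $D$ and contains every bad simplex.
\end{lemma}

\begin{proof}
We use induction on $q$. For $q=0$, take $D$ to be a point.

Let $q \ge 1$. Extend $f$ continuously over the cone on $L$, and apply relative simplicial approximation \cite{Zeeman}. This gives a simplicial extension to a ball $D$ in which $L$ is induced.

Among the bad simplices outside $L$, choose $\beta$ of largest dimension $p$. Then $p \ge 1$, and $\lk\,\beta$ is a $(q-p-1)$-sphere. If a vertex $v$ of $\lk\,\beta$ had $f(v) \in f(\beta)$, then $\beta \cup \{v\}$ would be a larger bad simplex. Hence $f$ maps $\lk\,\beta$ into $\lk\,f(\beta)$.

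Since $|f(\beta)| \le p$, the complex $\lk\,f(\beta)$ is $(q-p-1)$-connected and satisfies $(L_{q-p})$. By induction, $f|_{\lk\,\beta}$ extends to a map $D' \to \lk\,f(\beta)$ from a $(q-p)$-ball, as in the statement. Replace the ball $\beta * \lk\,\beta$ by the ball $\partial\beta * D'$, which has the same boundary.

Each new simplex has the form $\beta' \cup \delta$, where $\beta' \subsetneq \beta$ and $\delta \in D' \setminus \partial D'$. It contains a new vertex. Therefore the result is a simplicial complex, and $L$ remains induced. The new simplex is not bad, because $\delta$ is not bad and $f(\delta)$ is disjoint from $f(\beta)$.

We have removed $\beta$ without creating any bad simplex. Repeating this operation proves the lemma.
\end{proof}

\begin{proposition}\label{prop realize}
Let $T$ be a complex satisfying $(L_d)$, with a proper assignment of types in $[n]$ and a proper $m$-coloring. Suppose that $\pi$ acts simplicially on $T$, permuting the types by $\rho$ and preserving the colors. If there is a continuous equivariant map $\tM \to T$, then $M$ has an $m$-colorable even triangulation with monodromy $\rho$.

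Such a map always exists if $T$ is $(d-1)$-connected.
\end{proposition}

\begin{proof}
The action on $\tM$ is free and cocompact. Simplicial approximation, carried out on one vertex from each orbit, gives a triangulation $K$ of $M$ and an equivariant simplicial map $f \colon \tK \to T$.

Choose a bad simplex of largest dimension. Its star projects isomorphically to a star in $K$. Perform the replacement from the proof of Lemma~\ref{lem ball} in this star of $K$, and lift it equivariantly to $\tK$. The replacement uses only the links of non-empty faces of $T$, so $(L_d)$ suffices. It decreases the number of orbits of bad simplices. After finitely many steps, $f$ is non-degenerate.

The types pull back to a proper $n$-coloring of $\tK$, so $K$ is even with monodromy $\rho$. The colors pull back to an invariant proper $m$-coloring, which descends to $K$.

If $T$ is $(d-1)$-connected, an equivariant map can be constructed one orbit of cells at a time, since $\dim M = d$.
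\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm B}(1)]
Let $n_1, \ldots, n_o$ be the sizes of the orbits of $\rho(\pi)$, and put
\[ T = \Delta_{n_1,2n_1-1} * \cdots * \Delta_{n_o,2n_o-1}. \]
The types of the $i$-th factor are the elements of the $i$-th orbit, and different factors use disjoint sets of colors. The group $\pi$ acts on the types by $\rho$ and fixes the colors. There are $2n-o$ colors in total.

The link of a face $\sigma$, including the empty face, is a join of complexes $\Delta_{s,t}$ with $t \ge 2s-1$. The numbers $s$ add up to $n-|\sigma|$. By Theorem~\ref{thm BLVZ}, this link is $(n-|\sigma|-2)$-connected. Thus $T$ is $(d-1)$-connected and satisfies $(L_d)$, and Proposition~\ref{prop realize} applies.
\end{proof}

\subsection{Saving the last color}

Assume that $d \ge 3$, and put $T = \Delta_{n,2n-2}$. By Theorem~\ref{thm BLVZ}, $T$ satisfies $(L_d)$ and is $(d-2)$-connected. In particular it is simply connected, and the Hurewicz theorem identifies $\pi_{d-1}(T)$ with $A = H_{d-1}(T;\ZZ)$.

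Identify the free abelian group on the $d$-subsets of $[2d]$ with the group of square-free forms of degree $d$ in $x_1, \ldots, x_{2d}$. Let $S$ be the subgroup spanned by the products
\[ (x_{a_1}-x_{b_1}) \cdots (x_{a_d}-x_{b_d}) \]
with all indices distinct. This is the integral Specht module of shape $(d,d)$. It is a direct summand as an abelian group, it has rank $\frac1{d+1}\binom{2d}{d}$, and $S \otimes \mathbb{Q}$ is an absolutely irreducible $\Sym_{2d}$-module \cite{James}.

\begin{lemma}\label{lem Specht}
The map $\Psi$ on the top cycles of $\Delta_{d,2d} \subset T$ induces an isomorphism $A \cong S$. Every permutation of the $n$ types acts on $A$ as $1$ or $-1$.
\end{lemma}

\begin{proof}
The complex $T$ is obtained from $\Delta_{d,2d}$ by coning off the $2d$ copies of $\Delta_{d,2d-1}$ that omit one color. These copies are $(d-2)$-connected. By the homology exact sequence, $A$ is the group of top cycles of $\Delta_{d,2d}$ modulo the cycles that omit a color. Lemma~\ref{lem cancel} shows that $\Psi$ descends to $A$.

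The join of the $0$-spheres $\{(i,a_i),(i,b_i)\}$ is mapped to the product displayed above. Hence $\Psi(A) \supset S$. By Theorem~\ref{thm SW}, $A$ is free of the same rank as the direct summand $S$. It follows that $\Psi$ maps $A$ isomorphically onto $S$.

Permutations of the types commute with permutations of the colors. By Schur's lemma they act as scalars, and these scalars must be $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm B}(2)]
If $w_d(\rho) \ne 0$, then $\chi(M,\rho) = 2d+1$ by Theorem~\ref{thm A} and part (1).

Suppose that $w_d(\rho)=0$. By Proposition~\ref{prop realize}, it suffices to find an equivariant map $\tM \to T$. The only obstruction is the primary obstruction $\mathfrak{o} \in H^d(M;A)$, with local coefficients. By Lemma~\ref{lem Specht} and Poincar\'e duality, this cohomology group is isomorphic to $A$ or to $A/2A$. The class $\mathfrak{o}$ is pulled back from the cohomology of the finite group $\Sym_n$, so it is torsion. In the first case it therefore vanishes.

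Consider the second case. By part (1), there is an even triangulation $K$ with monodromy $\rho$ and a proper coloring by $[2d+1]$. Recording types and colors gives an equivariant map to $T$, defined outside the open stars of the vertices of color $2d+1$. These open stars are disjoint $d$-cells. Thus $\mathfrak{o} \in A/2A$ is the sum of the classes of their links.

By Lemma~\ref{lem Specht}, the types occurring in a link do not affect its class modulo $2$. Hence $\Psi(\mathfrak{o})(U)$ is the parity of the number of facets of $K$ with color set $C = U \cup \{2d+1\}$.

For a set $B$ of colors, let $N(B)$ count the facets of $K$ whose color set contains $B$. Suppose that $1 \le |B| \le d$. A face with color set $B$ lies in an even number of facets: choose a type absent from the face, and pair these facets across the ridges that omit this type. Hence $N(B)$ is even. The complement of $C$ has $d$ elements, so inclusion--exclusion and \eqref{eq facets} give
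\[ \Psi(\mathfrak{o})(U) \equiv \sum_{B \subset [2d+1] \setminus C} N(B) \equiv N(\emptyset) \equiv \langle w_d(\rho),[M] \rangle = 0 \pmod 2. \]
Since $S$ is a direct summand, $\Psi$ is injective modulo $2$. Therefore $\mathfrak{o}=0$.
\end{proof}

\section{Colorings with one extra color}\label{section Coxeter}

\subsection{The Coxeter complex}

Let $W$ be the Coxeter group from the introduction. Let $W_{(i)}$ be the subgroup generated by all $s_j$ with $j \ne i$. The Coxeter complex $\Sigma$ has the cosets $wW_{(i)}$ as its vertices of type $i$, and the sets $\{wW_{(1)}, \ldots, wW_{(n)}\}$ as its facets.

We use the following standard facts \cite{AB}. The group $W$ acts simply transitively on the facets, and each ridge lies in exactly two facets. Links in a Coxeter complex are Coxeter complexes. A Coxeter complex of rank $s$ is an $(s-1)$-sphere or is contractible. Consequently, $\Sigma$ is $(d-1)$-connected and satisfies $(L_d)$.

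Regard $\Sym_{n+1}$ as the symmetric group on $\{0,1,\ldots,n\}$, and $\Sym_n$ as the stabilizer of $0$. Define a surjective homomorphism $q \colon W \to \Sym_{n+1}$ by $q(s_i) = (0\ i)$. Since $q(W_{(i)})$ fixes $i$, the formula
\[ \kappa(wW_{(i)}) = q(w)(i) \]
defines a proper $(n+1)$-coloring of $\Sigma$.

Let $\Sym_n$ act on $W$ by permuting the generators. Then $W \rtimes \Sym_n$ acts on $\Sigma$ by
\[ (w,\sigma) \cdot uW_{(i)} = w\,\sigma(u)\,W_{(\sigma(i))}. \]
The element $(w,\sigma)$ permutes the types by $\sigma$ and the colors by $q(w)\sigma$. We define
\[ \Gamma = \{ (w,\sigma) \in W \rtimes \Sym_n \mid q(w)\sigma = 1 \}. \]
This is the subgroup that preserves $\kappa$. It projects onto $\Sym_n$ with kernel $\ker q$.

For $d=2$, the complex $\Sigma$ is the triangular tiling of the plane. In that case, the lift constructed below is a form of the two-dimensional height function used in statistical mechanics \cite{HR}.

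\subsection{Proof of Theorem~\ref{thm C}}

Suppose that $\rho$ lifts to $\Gamma$. Then $\pi$ acts on $\Sigma$, permuting the types by $\rho$ and preserving $\kappa$. Proposition~\ref{prop realize} gives $\chi(M,\rho) \le n+1 = d+2$.

Conversely, let $K$ be an even triangulation with monodromy $\rho$, and let $c$ be a proper coloring of $K$ by $\{0,\ldots,n\}$. Lift $c$ to $\tK$. For a facet $\varphi$ of $\tK$, define $\gamma_\varphi \in \Sym_{n+1}$ as follows: $\gamma_\varphi(i)$ is the color of its vertex of type $i$, and $\gamma_\varphi(0)$ is the unused color.

Crossing a ridge that omits type $i$ either preserves $\gamma_\varphi$ or multiplies it on the right by $(0\ i)$. Label the dual edge by $1$ or $s_i$ accordingly.

Consider a dual $2$-cell whose face omits the types $i$ and $j$. The product of the labels around it belongs to $\langle s_i,s_j \rangle$ and to $\ker q$. Since $q$ is injective on $\langle s_i,s_j \rangle \cong \Sym_3$, this product is $1$. The dual $2$-skeleton of $\tK$ is simply connected. Hence there are elements $w_\varphi \in W$ with $q(w_\varphi) = \gamma_\varphi$ such that crossing a ridge multiplies $w_\varphi$ on the right by its label.

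For a vertex $v$ of type $i$ in a facet $\varphi$, put $F(v) = w_\varphi W_{(i)}$. The facets containing $v$ are connected through ridges that contain $v$, and the labels of these ridges lie in $W_{(i)}$. Thus $F(v)$ is independent of $\varphi$. We obtain a type-preserving simplicial map $F \colon \tK \to \Sigma$ with $\kappa \circ F = c$.

Any such map is determined by the image of one facet, because the two facets on a ridge of $\Sigma$ are colored differently. Moreover, $\ker q$ acts simply transitively on the facets of $\Sigma$ with a given assignment of colors to types. So any two such maps differ by a unique element of $\ker q$.

Given $g \in \pi$, choose $\gamma \in \Gamma$ projecting to $\rho(g)$. Then $\gamma^{-1} F g$ is again such a map. Hence there is a unique $\theta(g) \in \Gamma$ with $Fg = \theta(g)F$, and it projects to $\rho(g)$. By uniqueness, $\theta$ is a homomorphism. It is the required lift.

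Finally, let $H$ be a finite subgroup of $\pi$, and let $\theta$ be any lift of $\rho$. The group $W \rtimes \Sym_n$ acts by isometries on the Davis complex of $W$. This complex is a complete CAT(0) space by Moussong's theorem \cite[Chapter~12]{Davis}. Therefore the finite group $\theta(H)$ fixes a point, and so it stabilizes a cell.

The cells correspond to the cosets of the finite subgroups $\langle s_j \mid j \in J \rangle$. Any three generators of $W$ generate an infinite affine Weyl group, so $|J| \le 2$. It follows that $\theta(H)$ stabilizes a face of $\Sigma$ with at least $n-2$ vertices. These vertices have distinct colors, and $\Gamma$ preserves colors, so $\theta(H)$ fixes each of them. Thus $\rho(H)$ fixes at least $n-2$ types. \qed

\section{Applications and examples}\label{section examples}

\begin{proof}[Proof of Corollary~\ref{cor main}]
(1) The bundle $E_\rho$ is the sum of $a$ copies of the tautological line bundle and a trivial bundle. If $x$ generates $H^1(\RR P^d;\ZZ_2)$, then $w_a(\rho) = x^a \ne 0$. Theorem~\ref{thm A} gives the lower bound when $a \ge 1$, and the bound is trivial when $a=0$. The monodromy has $d+1-a$ orbits, so Theorem~\ref{thm B}(1) gives the upper bound.

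(2) A $(d+2)$-chromatic even triangulation has non-trivial monodromy. By Theorem~\ref{thm C}, the image of the monodromy has order $2$. Hence $H^1(M;\ZZ_2) \ne 0$.

Conversely, a non-zero class in $H^1(M;\ZZ_2)$ defines a homomorphism $\rho$ onto a group generated by one transposition. This group has $d$ orbits. Theorem~\ref{thm B}(1) gives a $(d+2)$-colorable even triangulation with monodromy $\rho$. It is not $(d+1)$-colorable, since $\rho$ is non-trivial.

(3) Combine Theorems~\ref{thm B} and \ref{thm C}.
\end{proof}

\begin{remark}
All four values occur in dimension $3$. The three conjugacy classes of monodromies of $\RR P^3$ give $4$, $5$ and $6$.

For the value $7$, take the lens space $L(4,1)$ and send a generator of its fundamental group to a $4$-cycle. Then $E_\rho$ is the sum of a trivial line bundle, a non-trivial line bundle and a plane bundle. Its total Stiefel--Whitney class is $(1+x)(1+u)$, where $x$ and $u$ generate $H^1$ and $H^2$ with $\ZZ_2$-coefficients. By Poincar\'e duality, $w_3(\rho) = xu \ne 0$. Thus every even triangulation with this monodromy needs at least $7$ colors, however fine it is, and some such triangulation needs exactly $7$.
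\end{remark}

\begin{remark}
The bound $2d+1$ is attained in infinitely many dimensions. Let $d = 2^k-1$ with $k \ge 2$, and let
\[ M = \RR P^1 \times \RR P^2 \times \RR P^4 \times \cdots \times \RR P^{2^{k-1}}. \]
Let $\rho$ be the natural surjection $\pi \to \ZZ_2^k$ followed by the regular action of $\ZZ_2^k$ on itself. Write $x_0, \ldots, x_{k-1}$ for the degree-one generators coming from the factors.

Then $w_d(\rho)$ is the product of all non-zero linear forms in the $x_i$. This product is the Moore determinant $\det(x_i^{2^l})_{0 \le i,l < k}$. Only the diagonal term survives in $H^d(M;\ZZ_2)$, and it is the non-zero top class. Hence $\chi(M,\rho) = 2d+1$. By \eqref{eq facets}, every even triangulation with this monodromy has an odd number of facets, so Corollary~\ref{cor odd} is sharp in these dimensions.
\end{remark}

\end{document}
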